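# The Exact Large-System Limit of Shannon-Type Converses for Caching with Multiple Demands

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a network of $K$ users, each of which caches a fraction $\mu$ of a library of $N$ files and then demands $L$ of them. Delivery is either centralized or device-to-device (D2D). The standard converses for this problem combine Shannon-type inequalities, and the best bound of this kind is a linear program whose size is doubly exponential in $K$. We determine the limit of this bound as $K\to\infty$ and $N/L\to\infty$. Under both delivery models, the bound divided by $L$ converges to the value $\rho(\mu)$ of one convex program over functions of three variables. We then show that $\rho(\mu)$ equals the coded multicast rate $(1-\mu)/\mu$ if and only if $\mu\ge 1/2$. Thus Shannon-type inequalities prove the asymptotic optimality of coded multicasting exactly when each cache holds at least half of the library. For smaller caches, the program shows that coded multicasting is asymptotically within a factor of $3/2$ of every code. Whether it is optimal there remains open.

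## I. Introduction

Storing content at the users during quiet hours reduces the load on a shared link during busy hours. A cache-aided network accordingly works in two phases. In the *storage phase* the caches are filled without knowledge of future demands. In the *delivery phase* the demands are served by multicast. The central question is how the smallest delivery rate depends on the cache size.

Maddah-Ali and Niesen [1] introduced coded multicasting and proved it optimal within a factor of $12$. Multiple demands per user were studied in [2], and D2D-assisted delivery in [3]. Sengupta and Tandon [4] strengthened the cut-set bound with Han's inequality. They showed that repeating a single-demand scheme $L$ times is optimal within a factor of $11$ for centralized delivery and $10$ for D2D-assisted delivery. For $L=1$, the centralized factor was reduced to $4$ [5], to $2.315$ [6] and to $2.00884$ [7]. For large libraries, [7] also proves exact optimality when $K\le5$, or when the caches hold roughly half of the library or more.

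These converses all use only monotonicity and submodularity of entropy, applied to files, caches and transmissions. The best bound obtainable in this way is the value of a linear program [8]. Tian [9] solved this program for several small networks, but for $L=1$ it already has $2^{N+K+N^K}-1$ variables. This paper asks what the program gives for large networks, and for which cache sizes it meets the achievable rate.

**Main Contributions:**

- We find the exact large-system limit of the best Shannon-type converse. It is the value of a convex program that involves none of $N$, $K$ and $L$, and it is the same for both delivery models.
- We prove that this limit meets the achievable rate if and only if $\mu\ge1/2$. In the large-system limit, the range of cache fractions in which [7] is tight therefore cannot be enlarged by any Shannon-type argument.
- We derive converses for unrestricted codes from the program. Repetition is asymptotically optimal for $\mu\ge1/2$, and within a factor of $\min\{3/2,\,1/(4\mu(1-\mu))\}$ for $\mu<1/2$.

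We do not determine the optimal rate of unrestricted codes for $\mu<1/2$.

**Notation:** $[a:b]=\{a,\dots,b\}$ and $(x)^+=\max\{0,x\}$. Inequalities between vectors are componentwise. $F_{\mathcal A}$ denotes the files indexed by $\mathcal A$. For a set function $H$, we write $H(S|S')=H(S\cup S')-H(S')$.

## II. System Model and Preliminary Results

### A. System Model

The library consists of independent uniform files $F_1,\dots,F_N$ of $B$ bits each. Sizes and rates are measured in files.

**Definition 1 (Storage and Delivery).** User $k\in[1:K]$ stores a function $Z_k$ of the library, of size at most $M=\mu N$, where $0<\mu<1$. A demand $\mathbf D=(\mathbf d_1,\dots,\mathbf d_K)$ assigns a set of $L$ files to each user. Under centralized delivery, the server sends a function $X_{\mathbf D}$ of the library. Under D2D-assisted delivery, $X_{\mathbf D}=(X^1_{\mathbf D},\dots,X^K_{\mathbf D})$, where $X^k_{\mathbf D}$ is a function of $Z_k$. User $k$ must recover $F_{\mathbf d_k}$ from $(Z_k,X_{\mathbf D})$, with vanishing error probability as $B\to\infty$. The optimal worst-case rates are $R^*_{\mathsf{cen},L}$ and $R^*_{\mathsf{d2d},L}$.

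**Definition 2 (Shannon Bound).** Let $E$ be the set of symbols $F_n$, $Z_k$ and $X_{\mathbf D}$. A monotone submodular function $H$ on the subsets of $E$, with $H(\emptyset)=0$, is *feasible at rate $R$* if, for all $\mathcal A$, $k$ and $\mathbf D$,

$$
H(F_{\mathcal A})=|\mathcal A|,\quad H(E)=N,\quad H(Z_k)\le M,\quad H(X_{\mathbf D})\le R,\quad H(F_{\mathbf d_k}|Z_k,X_{\mathbf D})=0. \tag{1}
$$

The least such $R$ is $R^{\mathsf S}_{\mathsf{cen},L}$. The bound $R^{\mathsf S}_{\mathsf{d2d},L}$ is defined in the same way with symbols $X^k_{\mathbf D}$, subject to $H(X^k_{\mathbf D}|Z_k)=0$ and $\sum_kH(X^k_{\mathbf D})\le R$.

By Fano's inequality, limits of normalized entropy functions of codes are feasible. Hence $R^{\mathsf S}\le R^*$ in both models. By linear programming duality, $R^{\mathsf S}$ is the largest lower bound that follows from (1) and Shannon-type inequalities on these variables. This covers cut-set arguments, Han's inequality and averaging over users, files or demands. It does not cover non-Shannon inequalities [10].

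**Definition 3 (Large Systems).** A sequence of networks is *large* if $\mu$ is fixed, $K\to\infty$ and $N/L\to\infty$. No relation between $K$ and $N$ is assumed.

### B. Preliminary Results

**Lemma 1** ([1], [3], [4]). *For integer $t=K\mu\ge1$, repeating the single-demand schemes $L$ times achieves*

$$
R_{\mathsf{cen},L}=L\,\frac{K-t}{t+1},\qquad R_{\mathsf{d2d},L}=L\,\frac{K-t}{t}.
$$

*Memory sharing achieves the linear interpolation between consecutive values of $t$.*

Both rates, divided by $L$, tend to $(1-\mu)/\mu$ as $K\to\infty$.

## III. Main Results and Discussion

### A. Centralized Content Delivery

The limit is expressed through the following objects.

**Definition 4 (Profile).** A *profile* is a function $u(s,l,\theta)=u_s(l,\theta)\ge0$ of an integer $s\ge0$ and real numbers $l,\theta\ge0$, with three properties.

- **(P1)** $u_0(0,\theta)=(1-\theta)^+$.
- **(P2)** $u(p)-u(p+v)\ge u(p')-u(p'+v)\ge0$ whenever $p\le p'$ and $v\ge0$.
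- **(P3)** For all $s,l,\theta$ and all $\tau\ge0$,
$$u_s(l,\theta)-u_s(l+\tau,\theta)\ \ge\ u_{s+1}(l,\theta)-u_{s+1}(l+\tau,\theta+\tau).$$

Its *rate* is $r(u)=\sup_{l>0}\,(1-u_0(l,0))/l$. We set

$$
\rho(\mu)=\inf\{r(u):\ u\text{ is a profile and }u_1(0,0)\ge1-\mu\}. \tag{2}
$$

The constraints are linear and $r$ is convex, so $\rho$ is convex. Our first main result identifies $\rho$ with the best Shannon-type converse.

**Theorem 1.** *For all $N$, $K$ and $L$, we have $R^{\mathsf S}_{\mathsf{cen},L}\le L\rho(\mu)$. Along every large sequence,*

$$
R^{\mathsf S}_{\mathsf{cen},L}/L\ \longrightarrow\ \rho(\mu).
$$

The proof is given in Appendix A. The theorem can be used in both directions. Each profile limits every Shannon-type converse, for every network size. Each lower bound on (2) is an asymptotic converse for all codes, linear or not. The next theorem gives such lower bounds.

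**Theorem 2.** *If $\mu\ge1/2$, then $\rho(\mu)\ge(1-\mu)/\mu$. If $\mu<1/2$, then*

$$
\rho(\mu)\ \ge\ \max\left\{4(1-\mu)^2,\ \frac23\cdot\frac{1-\mu}{\mu}\right\}.
$$

The proof is given in Appendix B. Our second main result shows that the change at $\mu=1/2$ belongs to the Shannon bound itself.

**Theorem 3.** *We have $\rho(\mu)=(1-\mu)/\mu$ for $\mu\ge1/2$, and $\rho(\mu)<(1-\mu)/\mu$ for every $\mu<1/2$.*

The proof is given in Appendix C.

**Corollary 1.** *For every $\mu<1/2$ there are $\delta>0$ and $K_0$ such that*

$$
R^{\mathsf S}_{\mathsf{cen},L}\le(1-\delta)\,R_{\mathsf{cen},L}\qquad\text{for all }K\ge K_0\text{ and all }N,L.
$$

This follows from Theorems 1 and 3, because $R_{\mathsf{cen},L}/L$ depends only on $K$ and $\mu$. Enlarging the library does not help. For these parameters, either some code beats coded multicasting, or the proof of its optimality needs a non-Shannon inequality.

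### B. D2D-Assisted Content Delivery

The D2D constraints leave the limit unchanged.

**Theorem 4.** *Along every large sequence, $R^{\mathsf S}_{\mathsf{d2d},L}/L\to\rho(\mu)$.*

The proof is given in Appendix D. The threshold of Theorem 3 therefore applies to both models. Combining the theorems with $R^{\mathsf S}\le R^*$ gives a statement about codes.

**Corollary 2.** *Along every large sequence, under either delivery model, the ratio of the rate in Lemma 1 to the optimal rate tends to $1$ if $\mu\ge1/2$. If $\mu<1/2$, its upper limit is at most*

$$
\min\left\{\frac32,\ \frac1{4\mu(1-\mu)}\right\}.
$$

For example, the asymptotic gap is at most $25/24$ at $\mu=2/5$ and at most $9/8$ at $\mu=1/3$.

## IV. Case Studies

This section explains the ideas behind the proofs. The appendices contain the full arguments.

### A. Intuition Behind the Proof of Theorem 1

Think of $u_s(l,\theta)$ as the fraction of the library unknown to an observer who holds $s$ caches, $lN$ transmissions and $\theta N$ files. Property (P2) is submodularity. Property (P3) expresses decoding. An observer with one more cache decodes a file from each new transmission, yet by submodularity cannot gain more from that transmission. For example,

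$$
u_s(l,\theta)=(1-\mu)^s\left(1-\theta-\frac{1-\mu}{\mu}\,l\right)^+ \tag{3}
$$

is a profile of rate $(1-\mu)/\mu$, the limiting rate of coded multicasting.

The difficulty is that entropies depend on which files are demanded, while a profile records only counts. We remove this dependence by using random blocks of demands. In a block, most users repeat one request, so the files they decode cost almost nothing. A few users change their requests in every demand. Moving one user between these two groups produces (P3), and it hardly changes the distribution of the block.

### B. Intuition Behind the Proof of Theorem 3

Put $x=1-\theta$ and $\sigma=l(1-\mu)/\mu$. Then (3) is positive on the triangle $\sigma<x$. In Appendix C we perturb $u_0$ and $u_1$, using a number $\kappa$ and a function $g$ with $g(0)=0$, so that (P3) stays tight between them. The rate decreases exactly when

$$
\kappa>\frac{\mu}{1-\mu}.
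$$

An additional cache must not increase the uncertainty. On the edge $\sigma=x$ of the triangle, this requires

$$
\theta-\kappa x+\tfrac12\,\tfrac{d}{d\theta}\big(x^2g(\theta)\big)\ \ge\ 0.
$$

Integrating over $[0,1]$ gives $\kappa\le1$. The two requirements can hold together only if $\mu<1/2$. We show that every $\kappa<1$ is admissible, by taking $g$ close to $2\theta/(1-\theta)$.

## V. Comparisons with Related Results

The closest work is that of Yu, Maddah-Ali and Avestimehr [7]. For $L=1$, centralized delivery and a sufficiently large library, their Theorem 4 already gives optimality for $\mu\ge1/2$, even at finite $K$. The case $s=1$ of inequalities (9) and (10) below is a continuous form of that bound. We iterate it over $s$ to obtain the factor $3/2$, which improves on their factor $2$ in the large-system limit. The new content of Theorem 3 is the other direction: no Shannon-type argument extends asymptotic tightness to any $\mu<1/2$.

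The program in Definition 2 is Yeung's [8], as formulated for caching in [9]. For $N=K=3$, Cao and Xu [11] showed that linear codes obey constraints beyond it. Explicit polymatroids have been used to limit Shannon-type proofs in secret sharing [12], and such limits are also known in index coding [13]. We follow that idea in the first half of Theorem 1. The second half shows that, for caching, polymatroids depending on only three counts are asymptotically optimal.

For D2D-assisted delivery with $L=1$, a factor of $4$ was proved in [14]. Appendix D uses the idea, also central in [14], of letting each device act in turn as the server.

## VI. Conclusion

We determined the large-system limit of the best Shannon-type converse for caching with multiple demands, under centralized and D2D-assisted delivery. It certifies coded multicasting exactly when the caches hold at least half of the library. Below that threshold, we have no closed form for $\rho(\mu)$, and we do not claim that any code achieves it. The optimal rate there remains open, as does the exact range of tightness of the Shannon bound for a fixed $K\ge6$.

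## Appendix A: Proof of Theorem 1

### 1. From a profile to a feasible function

Let $u$ be a profile with $u_1(0,0)\ge1-\mu$, and first take $L=1$. Suppose $S\subseteq E$ consists of the files in $\mathcal A$, the caches in $\mathcal P$ and the transmissions for the demands in $\mathcal X$. Define

$$
\mathcal A(S)=\mathcal A\cup\{d_k:k\in\mathcal P,\ \mathbf D\in\mathcal X\},\qquad
\pi(S)=\left(|\mathcal P|,\frac{|\mathcal X|}N,\frac{|\mathcal A(S)|}N\right),
$$

and set $H(S)=N\big(1-u(\pi(S))\big)$.

This function is monotone and satisfies (1) with $R=r(u)$. In particular, decoding holds because adding a decodable file does not change $\pi$. For submodularity it suffices to show, for distinct $e,f\notin S$, that

$$
u(\pi(S+e))-u(\pi(S+e+f))\ \le\ u(\pi(S))-u(\pi(S+f)). \tag{4}
$$

Let $v=\pi(S+f)-\pi(S)$. Suppose first that $\{e,f\}$ does not consist of a cache and a transmission. Then $\mathcal A(S+e+f)=\mathcal A(S+e)\cup\mathcal A(S+f)$. Hence $\pi(S+e+f)\le\pi(S+e)+v$, and (4) follows from (P2).

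Now let $e=Z_k$ and $f=X_{\mathbf D}$. The set $\mathcal A(S+e+f)$ then contains at most one further index, $d_k$. Write $\pi(S)=(s,l,\theta)$ and $v=(0,\tau,\lambda)$, where $\tau=1/N$. By (P2), the left side of (4) is at most

$$
\big[u_{s+1}(l,\theta)-u_{s+1}(l+\tau,\theta+\tau)\big]+\big[u_{s+1}(l+\tau,\theta+\tau)-u_{s+1}(l+\tau,\theta+\tau+\lambda)\big].
$$

Apply (P3) to the first bracket and (P2) to the second. The sum is at most

$$
\big[u_s(l,\theta)-u_s(l+\tau,\theta)\big]+\big[u_s(l+\tau,\theta)-u_s(l+\tau,\theta+\lambda)\big],
$$

which is the right side of (4).

For general $L$, split $\mathbf D$ into $L$ single demands and identify $X_{\mathbf D}$ with the corresponding set of transmissions. This gives a feasible function at rate $Lr(u)$. Thus $R^{\mathsf S}_{\mathsf{cen},L}\le L\rho(\mu)$.

### 2. From feasible functions to a profile

Take a large sequence with optimal feasible functions $H$. Pass to a subsequence on which $R^{\mathsf S}_{\mathsf{cen},L}/L$ tends to its lower limit.

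Group the files into $\lfloor N/L\rfloor$ sets of size $L$. Keep only demands in which each user requests one whole group, condition on the leftover files, and divide $H$ by $L$. We may therefore assume that $L=1$, $N\to\infty$ and $M/N\to\mu$. By Lemma 1, the rates $R$ are bounded by a constant $c$.

Choose integers $q\to\infty$ so slowly that $q^2\le K$ and $q^{q+4}/N\to0$. Keep $q^2$ users and fix the requests of the others, so that from now on $K=q^2$. Put

$$
m_j=q^{j+3}\quad(0\le j\le q),\qquad T=q\,m_q=o(N).
$$

**Step 1: Random blocks.** Let $Q\subseteq[1:K]$ be a set of *fast* users, and call the other users *slow*. A $(Q,m)$-*block* is generated from $m$ demands. Each slow user draws one uniform file and requests it in all $m$ demands. Each fast user draws an independent uniform file for each demand. The block is the set consisting of the $m$ transmissions and the files requested by the slow users. For $S\subseteq E$, let

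$$
e(Q,m|S)=\frac1m\,\mathbb E\,H(\text{block}\,|\,S).
$$

For $m\ge m_0$, we have $0\le e\le R+K/m\le c+1$.

Let $\mathcal Q$ be the law of a uniformly random subset of users whose size is uniform on $[1:q]$. A *batch* contains, for each $j\in[1:q]$, exactly $m_q/m_j$ blocks of length $m_j$. These blocks are independent, and their fast sets are drawn from $\mathcal Q$. A batch thus involves $T$ demands.

Let $S_{s,b,a}$ consist of a uniform $s$-set of caches, $b$ batches and a uniform $a$-set of files, all independent. Define

$$
V(s,b,a)=N-\mathbb E\,H(S_{s,b,a}),\qquad \Delta(s,b,a)=\frac{V(s,b,a)-V(s,b+1,a)}{T},
$$

$$
\Gamma(s,b,a)=\frac1q\sum_{j=1}^q\mathbb E\,e(Q,m_j|S_{s,b,a}),\qquad Q\sim\mathcal Q.
$$

By submodularity and exchangeability, each one-step decrement of $V$ is nonnegative and nonincreasing in $s$, $b$ and $a$. Also,

$$
\Gamma(s,b+1,a)\le\Delta(s,b,a)\le\Gamma(s,b,a). \tag{5}
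$$

The upper bound is subadditivity over the blocks of a batch. For the lower bound, apply the chain rule. The blocks preceding a given block are independent of it and can be completed to an independent batch.

**Step 2: The decoding inequality.** Fix $s$ and $\theta<1$, and let $a=\lfloor\theta N\rfloor$. Fix $\tau'\in(0,1-\theta]$, and let $a'=\lfloor\tau'N\rfloor$. We claim that, uniformly in $b$,

$$
\Gamma(s,b,a)\ \ge\ \Gamma(s+1,b,a)+\frac{V(s+1,b,a)-V(s+1,b,a+a')}{a'}-o(1). \tag{6}
$$

Fix $j\in[1:q]$, and write $m'=m_{j-1}$ and $m=m_j$. Let $S=S_{s,b,a}$, and let $\mathcal A$ index its random $a$-set of files. Make the following choices.

- Draw $Q\sim\mathcal Q$ and a uniform user $k\notin Q$, independently of $S$. Put $Q'=Q\cup\{k\}$.
- Draw a $(Q',m')$-block $C$.
- Draw $n$ uniformly outside $\mathcal A$.
- Draw a $(Q,m)$-block $C^+$ in which user $k$ requests $n$ and the other slow users request the same files as in $C$. Call its transmissions $X_1,\dots,X_m$.

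Since $(Z_k,X_1)$ determines $F_n$,

$$
H(X_1|C,S)\ \ge\ H(F_n|C,S,Z_k)+H(X_1|C,S,Z_k,F_n). \tag{7}
$$

We estimate the expectation of each term. All error terms are uniform in $j$ and $b$. We use $H(C)\le(c+1)m'$ throughout.

*The left side.* If $n$ were uniform on $[1:N]$, then $X_1$ would be an $(m'+1)$-th transmission of the block $C$. By exchangeability, its expected conditional entropy would be at most $\mathbb E\,e(Q',m'|S)$.

Given $(Q',C,S)$, the user $k$ is uniform in $Q'$. Put $i=|Q'|$ and $p=1-a/N\ge1-\theta$. Let $Y$ count the users of $Q'$ whose request in the first demand of $C^+$ lies outside $\mathcal A$. The true law of these $i$ requests has density $Y/(ip)$ with respect to independent uniform requests. Under the latter law $Y$ is binomial, so

$$
\mathbb E\,|Y/(ip)-1|\le(ip)^{-1/2}.
$$

The average of this bound over $i$ tends to zero. Moreover, the law of $Q'$ is within $1/q$ of $\mathcal Q$ in total variation. All quantities involved are bounded, so

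$$
\mathbb E\,H(X_1|C,S)\le\mathbb E\,e(Q,m'|S_{s,b,a})+o(1).
$$

*The first term on the right.* Let $\mathcal A'$ be a uniform $a'$-set outside $\mathcal A$. Subadditivity gives

$$
\mathbb E\,H(F_n|C,S,Z_k)\ \ge\ \frac{\mathbb E\,H(F_{\mathcal A'}|S,Z_k)-\mathbb E\,H(C)}{a'}.
$$

Here $H(C)/a'\to0$. The law of $(S,Z_k)$ is within $s/K$ of that of $S_{s+1,b,a}$ in total variation. Hence this expression equals the quotient in (6), up to $o(1)$.

*The second term on the right.* Given $(C,S,Q,k,n)$, the transmissions $X_1,\dots,X_m$ are exchangeable. The files of $C^+$ all belong to $C\cup\{F_n\}$. Therefore

$$
\mathbb E\,H(X_1|C,S,Z_k,F_n)\ \ge\ \frac{\mathbb E\,H(C^+|S,Z_k)-\mathbb E\,H(C)-1}{m}.
$$

The subtracted terms contribute $O(1/q)$.

The pair $(n,\mathcal A)$ can also be generated by drawing $n$ and $\mathcal A$ independently and uniformly and then, if $n\in\mathcal A$, swapping $n$ out of $\mathcal A$ for a uniform index outside it. Such a swap changes $H(C^+|S,Z_k)$ by at most $1$. At a cost of $1/m$, we may thus treat $C^+$ as an ordinary $(Q,m)$-block independent of $S$.

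Finally, making $k$ independent of $Q$ and outside the cache set of $S$ changes the joint law by at most $(q+s)/K$. The second term is therefore at least

$$
\mathbb E\,e(Q,m|S_{s+1,b,a})-o(1).
$$

Insert the three estimates into (7) and average over $j\in[1:q]$. On the left, the lengths are $m_0,\dots,m_{q-1}$ instead of $m_1,\dots,m_q$. This changes the average by at most $(c+1)/q$, which proves (6).

**Step 3: Passing to the limit.** Set $V=0$ for $a>N$. This preserves the monotonicity of its decrements. The decrements are at most $(c+1)T$ in $b$ and at most $1$ in $a$. A diagonal argument therefore gives a subsequence on which

$$
u_s(l,\theta)=\lim\frac1N\,V\big(s,\lfloor lN/T\rfloor,\lfloor\theta N\rfloor\big)
$$

exists for all $s,l,\theta$, with $u_s$ Lipschitz. The limit satisfies (P1), (P2) and $u_1(0,0)\ge1-\mu$. Since $\Delta(0,0,0)\le R+K/m_1$, we have $r(u)\le\lim R$.

By (5) and (6), for $b\ge1$,

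$$
\Delta(s,b-1,a)\ge\Delta(s+1,b,a)+\frac{V(s+1,b,a)-V(s+1,b,a+a')}{a'}-o(1).
$$

Multiply by $T/N$ and sum over $\lfloor lN/T\rfloor<b\le\lfloor(l+\tau)N/T\rfloor$. The quotient is nonincreasing in $b$. In the limit we obtain

$$
\begin{aligned}
u_s(l,\theta)-u_s(l+\tau,\theta)\ \ge\ &\,u_{s+1}(l,\theta)-u_{s+1}(l+\tau,\theta)\\
&+\frac{\tau}{\tau'}\big[u_{s+1}(l+\tau,\theta)-u_{s+1}(l+\tau,\theta+\tau')\big].
\end{aligned}
$$

Take $\tau'=\min\{\tau,1-\theta\}$. Since $u$ vanishes when its last argument is at least $1$, this gives (P3) for $\theta<1$. For $\theta\ge1$, (P3) is trivial.

Thus $u$ is a profile, and $\rho(\mu)\le\liminf R^{\mathsf S}_{\mathsf{cen},L}/L$. ∎

## Appendix B: Proof of Theorem 2

Let $u$ be a profile of finite rate with $u_1(0,0)\ge1-\mu$. By (P2), $u$ is convex in each variable separately, and each $u_s$ is Lipschitz. Define

$$
w_s=u_s(0,0),\qquad U_s=\int_0^1u_s(0,\theta)\,d\theta.
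$$

Let $r_s$ and $h_s$ be the negatives of the right derivatives of $u_s$ at $(0,0)$, in $l$ and in $\theta$ respectively. Then $r_0=r(u)$, $U_0=1/2$, $h_s\le1$ and $w_s\ge1-s\mu$. Also,

$$
u_s(l,\theta)\ge(w_s-lr_s-\theta h_s)^+. \tag{8}
$$

Fix $s\ge1$ with $w_s>0$. For $0<\tau\le\theta$, (P3) and convexity give

$$
\frac{w_{s-1}-u_{s-1}(\tau,0)}{\tau}\ge\frac{w_s-u_s(\tau,0)}{\tau}+\frac{u_s(\tau,0)-u_s(\tau,\theta)}{\theta}.
$$

Letting $\tau\to0$ and then $\theta\to0$ gives $r_{s-1}\ge r_s+h_s$. Integrating (8) in $\theta$ at $l=0$ gives $U_s\ge w_s^2/(2h_s)$. Hence

$$
r_{s-1}\ge r_s+\frac{w_s^2}{2U_s}. \tag{9}
$$

Next let $\Phi(l)=\int_0^\infty(u_{s-1}-u_s)(l,\theta)\,d\theta\ge0$. Integrating (P3) over $\theta$ and using (8) yields

$$
\Phi(l)-\Phi(l+\tau)\ge\int_0^\tau u_s(l+\tau,\theta)\,d\theta\ge\tau\big(w_s-(l+\tau)r_s-\tau\big)^+.
$$

Sum over $l=0,\tau,2\tau,\dots$ and let $\tau\to0$. This shows that $r_s>0$ and

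$$
U_{s-1}\ge U_s+\frac{w_s^2}{2r_s}. \tag{10}
$$

Put $P_s=2r_sU_s$, so that $P_0=r(u)$. Multiplying (9) and (10) gives

$$
P_{s-1}\ \ge\ P_s+2w_s^2+\frac{w_s^4}{P_s}\ \ge\ 4w_s^2. \tag{11}
$$

In particular, $r(u)\ge4(1-\mu)^2$.

**Case 1 ($\mu\ge1/2$).** If $w_1>1/2$, then (11) gives $r(u)>1\ge(1-\mu)/\mu$. Otherwise, convexity and $u_1(0,1)=0$ give $2U_1\le w_1\le1/2$. By (9) and (10),

$$
r(u)\ge w_1^2\left(\frac1{1-2U_1}+\frac1{2U_1}\right)\ge\frac{w_1}{1-w_1}\ge\frac{1-\mu}{\mu}.
$$

The middle step holds because $1/(1-z)+1/z$ decreases on $(0,1/2]$.

**Case 2 ($\mu<1/2$).** Put $y_s=1-s\mu$ and $p(y)=2y^2(y-\mu)/(3\mu)$. Then

$$
p(y+\mu)=p(y)+2y^2+\tfrac23\mu y.
$$

Let $s^*\ge1$ be the largest $s$ with $y_s\ge\mu$. We show by downward induction that $P_s\ge p(y_s)$ for all $s<s^*$.

For $y=y_{s^*}\in[\mu,2\mu)$, we have $6\mu y\ge(y+\mu)^2$. So (11) gives $P_{s^*-1}\ge4y^2\ge p(y+\mu)$.

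Now suppose that $P_s\ge p(y)$, where $y=y_s$ and $1\le s<s^*$. If $P_s\le3y^3/(2\mu)$, then $w_s^4/P_s\ge\frac23\mu y$. Otherwise, $P_s-p(y)\ge5y^3/(6\mu)\ge\frac23\mu y$. In both cases, (11) gives $P_{s-1}\ge p(y+\mu)$.

Thus $r(u)=P_0\ge p(1)=2(1-\mu)/(3\mu)$. ∎

## Appendix C: Proof of Theorem 3

Theorem 1 and Lemma 1 give $\rho(\mu)\le(1-\mu)/\mu$. Together with Theorem 2, this settles $\mu\ge1/2$. For $\mu<1/2$, we construct a profile of smaller rate, using the following criterion.

**Lemma 2.** *Suppose that $u$ satisfies (P1), is convex in $s$, and has the representations*

$$
u_s(l,\theta)=\int_l^\infty\alpha_s(\xi,\theta)\,d\xi=\int_\theta^\infty\beta_s(l,\zeta)\,d\zeta.
$$

*Suppose also that $\alpha_s,\beta_s\ge0$ are nonincreasing in $s$, $l$ and $\theta$, and that $\alpha_s\ge\alpha_{s+1}+\beta_{s+1}$. Then $u$ is a profile and $r(u)\le\alpha_0(0,0)$.*

*Proof.* The hypotheses make the decrement of $u$ along each coordinate nonnegative and nonincreasing in every coordinate. Splitting $v$ into coordinate steps gives (P2). The right side of (P3) equals

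$$
\int_l^{l+\tau}\alpha_{s+1}(\xi,\theta)\,d\xi+\int_\theta^{\theta+\tau}\beta_{s+1}(l+\tau,\zeta)\,d\zeta.
$$

By monotonicity, this is at most $\int_l^{l+\tau}(\alpha_{s+1}+\beta_{s+1})(\xi,\theta)\,d\xi$, and hence at most the left side of (P3). The bound on $r(u)$ is immediate. ∎

**The perturbation.** Put $\nu=1-\mu$, $x=1-\theta$ and $\sigma=l\nu/\mu$. Since $\mu<1/2$, we can choose $\kappa\in(\mu/\nu,1)$. Let

$$
c=\nu\kappa-\mu>0,\qquad \eta=\frac{(1-\kappa)^2}{2},\qquad g(\theta)=\frac{2\theta}{x+\eta}.
$$

On the rectangle $\Omega=\{0\le\sigma\le2,\ 0\le\theta\le1\}$, define

$$
\varphi=c\sigma+\nu\sigma g(\theta)+\tfrac{\mu}{2}\sigma^2g'(\theta),\qquad
\psi=-\mu\theta+(\kappa-\mu)\sigma+\sigma g(\theta).
$$

Since $g',g'',g'''\ge0$, all second partial derivatives of $\varphi$ and $\psi$ are nonnegative. Direct differentiation gives

$$
\varphi_\sigma=\nu\psi_\sigma+\mu\psi_\theta. \tag{12}
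$$

We claim that $\varphi>\psi$ on the segment $\sigma=x$. With $y=x/(x+\eta)$, on this segment

$$
\frac{\varphi-\psi}{\mu}=\theta-\kappa x-xg+\tfrac12x^2g'=(y-\theta)^2+\eta y^2+x(\theta-\kappa).
$$

If $\theta\ge\kappa$, all three terms are nonnegative. The second is positive when $x>0$, and the first is positive when $x=0$. If $\theta<\kappa$, then

$$
(y-\theta)^2=\left(x-\frac{\eta}{x+\eta}\right)^2\ge x^2-2\eta.
$$

The sum is then at least $x(1-\kappa)-2\eta$, which is positive because $x>1-\kappa$. This proves the claim. By compactness, there is $\delta>0$ such that

$$
\varphi>\psi\quad\text{on }\Omega\cap\{|x-\sigma|\le\delta\}. \tag{13}
$$

**The profile.** For $\varepsilon>0$, set

$$
f_0=x-\sigma+\frac{\varepsilon}{\nu}\varphi,\qquad f_1=\nu(x-\sigma)+\varepsilon\psi,\qquad \gamma=\nu-\mu^2\in(0,1).
$$

On $\Omega$, define $u_0=(f_0)^+$ and $u_s=\gamma^{s-1}(f_1)^+$ for $s\ge1$. Outside $\Omega$, set $u=0$. Then (P1) holds and $u_1(0,0)=1-\mu$. We verify the remaining hypotheses of Lemma 2 for all sufficiently small $\varepsilon$.

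*Representations.* Both $f_0$ and $f_1$ are strictly decreasing in $\sigma$ and $\theta$ on $\Omega$. They are nonpositive on the sides $\sigma=2$ and $\theta=1$. For $f_0$ at $\theta=1$, this uses $\varphi=O(\sigma)$. The representations therefore hold with

$$
\alpha_0=\frac{\nu-\varepsilon\varphi_\sigma}{\mu},\quad \beta_0=1-\frac{\varepsilon\varphi_\theta}{\nu}\qquad\text{on }\{f_0>0\},
$$

$$
\alpha_s=\gamma^{s-1}\frac{\nu(\nu-\varepsilon\psi_\sigma)}{\mu},\quad \beta_s=\gamma^{s-1}(\nu-\varepsilon\psi_\theta)\qquad\text{on }\{f_1>0\},\ s\ge1,
$$

and with value zero elsewhere. These functions are nonnegative. They are nonincreasing in $l$ and $\theta$, because their supports are downward closed and the second derivatives of $\varphi$ and $\psi$ are nonnegative.

*Convexity in $s$.* The sequence $(u_s)_{s\ge1}$ is geometric, so we only need $u_0\ge(2-\gamma)u_1$. Since $\nu(2-\gamma)=1-\mu^3$,

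$$
\nu\big[f_0-(2-\gamma)f_1\big]=\mu^3f_1+\varepsilon(\varphi-\psi).
$$

Suppose that $f_1>0$. If $|x-\sigma|\le\delta$, the right side is positive by (13). Otherwise, for small $\varepsilon$, we have $x-\sigma>\delta$ and $f_1\ge\nu\delta/2$, and the right side is again positive. This also shows that $\{f_1>0\}\subseteq\{f_0>0\}$.

*The inequality $\alpha_s\ge\alpha_{s+1}+\beta_{s+1}$.* Only points with $f_1>0$ need to be checked. For $s=0$, (12) gives

$$
\alpha_0-\alpha_1-\beta_1=-\frac{\varepsilon}{\mu}\big(\varphi_\sigma-\nu\psi_\sigma-\mu\psi_\theta\big)=0.
$$

For $s\ge1$,

$$
\alpha_s-\alpha_{s+1}-\beta_{s+1}=\gamma^{s-1}\big[(1-\gamma)\alpha_1-\gamma\beta_1\big]=\gamma^{s-1}\big[\mu\nu+O(\varepsilon)\big]>0.
$$

*Monotonicity in $s$.* For $\alpha_s$, this follows from the inequality just proved. For $\beta_s$, it follows from $\gamma<1$ together with $\beta_0=1+O(\varepsilon)$ and $\beta_1=\nu+O(\varepsilon)$ on $\{f_1>0\}$.

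Lemma 2 now applies and yields

$$
\rho(\mu)\le\alpha_0(0,0)=\frac{1-\mu-\varepsilon c}{\mu}<\frac{1-\mu}{\mu}.\qquad\blacksquare
$$

## Appendix D: Proof of Theorem 4

Grouping the symbols $X^1_{\mathbf D},\dots,X^K_{\mathbf D}$ turns a feasible D2D function into a feasible centralized one. Hence $R^{\mathsf S}_{\mathsf{d2d},L}\ge R^{\mathsf S}_{\mathsf{cen},L}$, and Theorem 1 gives the lower bound.

For the upper bound, take $K>1/\mu$ and put $\mu'=(K\mu-1)/(K-1)$. By Theorem 1, there is a feasible centralized function $H$ with cache size $\mu'N$ and rate $L\rho(\mu')$.

For each user $i$, define $H_i$ from $H$ by the following substitutions. Read $Z_i$ as the whole library, $X^i_{\mathbf D}$ as $X_{\mathbf D}$, and $X^k_{\mathbf D}$ as the empty set for $k\ne i$. Each $H_i$ is monotone and submodular, and it meets the library, encoding, decoding and rate constraints of the D2D model. So does the average of $H_1,\dots,H_K$. In this average, every cache has size at most

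$$
\frac{N+(K-1)\mu'N}{K}=\mu N.
$$

Thus $R^{\mathsf S}_{\mathsf{d2d},L}\le L\rho(\mu')$. The function $\rho$ is convex and finite on $(0,1)$, and hence continuous there. Since $\mu'\to\mu$, the theorem follows. ∎
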